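\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathbb K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Vacancies in Graphene, Coulomb Gases and\\ the Density of States at the Band Center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
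We consider nearest-neighbor hopping on a honeycomb lattice whose sites are deleted independently with probability $p$. The density of states is expected to diverge like $|E|^{-1}|\log|E||^{-\gamma}$ over a range of energies that widens as $p\to0$. Field theory has suggested $\gamma=3/2$, and simulations have suggested $1\le\gamma<2$. We prove that, at energy of order $s\sqrt p/|\log p|$, the integrated density of states per vacancy converges to a limit $F(s)$, and that $\int_s^1F(u)\,du/u$ has exact order $\log\log(1/s)$. Thus $\gamma=2$ is the only possible exponent in the dilute limit. The result also holds for unequal hopping amplitudes. For all but countably many of their ratios, we show in addition that the integral equals $\frac12\log\log(1/s)+O(1)$ and that $F(s)$ is comparable to $1/|\log s|$. The main tool is an expansion of a spectral determinant in terms of two Coulomb gases carried by a Poisson process with random signs.
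\end{abstract}

\section{Introduction}

\subsection{Background and motivations}

The subject of this paper is the spectrum near zero of the tight-binding model of \emph{graphene with vacancies}. We write the honeycomb lattice as the union of two copies, $A$ and $B$, of $\Z^2$. The site $x\in A$ is joined to the sites $x$, $x+(1,0)$ and $x+(0,1)$ of $B$ by edges with \emph{hopping amplitudes} $t_0,t_1,t_2>0$, and $H$ is the weighted adjacency operator. Graphene corresponds to $t_0=t_1=t_2=1$, and unequal amplitudes describe a uniform strain. We always assume that $t_0,t_1,t_2$ are the sides of a nondegenerate triangle $\mathcal T$, which is the condition for $H$ to have two Dirac cones.

Delete each site independently with probability $p$, and let $H_p$ be the restriction of $H$ to the remaining sites. The \emph{integrated density of states} is
\begin{equation}
N_p(E)=\frac12\sum_{o\in\{0_A,0_B\}}\E\Big[\mathbf 1_{\{o\text{ is not deleted}\}}\big\langle\delta_o,\mathbf 1_{[-E,E]}(H_p)\,\delta_o\big\rangle\Big].
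\end{equation}
It counts the states with energy in $[-E,E]$, per site.

A single vacancy produces a zero mode that decays like the inverse of the distance \cite{Pereira}. When both sublattices carry vacancies, these modes hybridize into a band around $E=0$. The problem is to find the singularity of the density of states $\varrho$ at the center of this band.

For bipartite hopping models in two dimensions, the standard prediction is the Gade singularity $\varrho(E)\approx|E|^{-1}\exp(-c|\log|E||^{\varkappa})$, with $\varkappa=1/2$ in \cite{Gade} and $\varkappa=2/3$ in \cite{MDH,MRF}. In 2014 it was found that vacancies cause a stronger divergence, of the form
\begin{equation}\label{e:dyson}
\varrho(E)\approx\frac{1}{|E|\,\big(\log(E_0/|E|)\big)^{\gamma}},
\end{equation}
where $E_0$ is a reference energy. The simulations of H\"afner et al.\ \cite{Hafner} gave $1\le\gamma<2$. Ostrovsky et al.\ \cite{Ost14} obtained $\gamma=3/2$ from a sigma model valid at large conductivity, and found this value consistent with the data for graphene. Sanyal, Damle and Motrunich \cite{SDM} observed \eqref{e:dyson} with a concentration-dependent exponent, followed by a crossover to the Gade form at an energy that decreases rapidly with $p$. The natural regime in which to define $\gamma$ is therefore the dilute limit $p\to0$. We construct this limit and determine the exponent.

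The mechanism is electrostatic. Give the vacancies on $A$ and $B$ the charges $+1$ and $-1$, and measure lengths in units of their spacing. The spectral determinant at the imaginary energy $ie^{-\tau}$, in suitable units, is a Coulomb partition function in which any charge may be discarded at cost $\tau$. A box of side $\tau$ has net charge of order $\tau$, so it can be made neutral at a bounded cost per vacancy. The smaller scales remain unscreened and contribute an energy $\frac12\log\tau$ per vacancy. Differentiating in $\tau$ suggests that a fraction $1/(2\tau)$ of the vacancy states lies below $e^{-\tau}$.

\subsection{Main results}

Let $J$ be twice the area of $\mathcal T$, so that $J=\sqrt3/2$ for graphene, and set
\begin{equation}
\eps_p=\frac{\sqrt{Jp}}{\log(1/p)} .
\end{equation}

\begin{theorem}[Existence of the dilute limit]\label{t:limit}
There is a symmetric probability measure $\nu$ on $\R$ such that, with $F(s)=\nu([-s,s])$,
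\begin{equation}\label{e:limit}
\lim_{p\to0}\frac{N_p(s\eps_p)}{p}=F(s)
\end{equation}
at every $s>0$ where $F$ is continuous.
\end{theorem}

\begin{proof}
This is contained in Theorem \ref{t:conv}, which also identifies $\nu$.
\end{proof}

\begin{theorem}[Singularity at the band center]\label{t:main}
For every triangle $\mathcal T$, and in particular for graphene, there is $C<\infty$ such that, for all $\tau\ge2$,
\begin{equation}\label{e:main}
\frac12\log\tau-C\le\int_1^\tau F(e^{-t})\,dt\le C\log\tau .
\end{equation}
Consequently,
\begin{equation}\label{e:liminf}
\limsup_{s\to0}F(s)|\log s|\ge\frac12,\qquad\liminf_{s\to0}F(s)|\log s|<\infty,
\end{equation}
and there is $C'<\infty$ such that $\tau^{-C'}\le F(e^{-\tau})\le C'\tau^{-1}\log\tau$ for all $\tau\ge2$.
\end{theorem}

\begin{proof}
The bounds \eqref{e:main} are proved in Section \ref{ss:end}, and \eqref{e:liminf} is immediate from them. Since $F$ is nondecreasing, $(\tau-1)F(e^{-\tau})\le C\log\tau$. If $C'$ is large enough, \eqref{e:main} also gives $1\le\int_\tau^{\tau^{C'}}F(e^{-t})\,dt\le\tau^{C'}F(e^{-\tau})$.
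\end{proof}

Outside a countable set of shapes of $\mathcal T$, the lower bound in \eqref{e:main} is sharp.

\begin{theorem}[Generic amplitudes]\label{t:generic}
Suppose that some angle of $\mathcal T$ is an irrational multiple of $\pi$. Then there are $c,C\in(0,\infty)$ such that, for all $\tau\ge1$,
\begin{equation}\label{e:generic}
\Big|\int_1^\tau F(e^{-t})\,dt-\frac12\log\tau\Big|\le C,
\end{equation}
and, for $0<s\le e^{-2}$,
\begin{equation}\label{e:pointwise}
\frac{c}{|\log s|}\le F(s)\le\frac{1}{c\,|\log s|}.
\end{equation}
\end{theorem}

\begin{proof}
The estimate \eqref{e:generic} is proved in Section \ref{ss:end}. On the interval $[\tau/2,\tau]$ it gives $\frac\tau2F(e^{-\tau})\le\frac12\log2+2C$. On $[\tau,M\tau]$, with $\log M=4C+2$, it gives $M\tau F(e^{-\tau})\ge1$.
\end{proof}

\begin{remark}
\leavevmode
\begin{enumerate}
\item In integrated form, \eqref{e:dyson} says that $F(s)=|\log s|^{1-\gamma+o(1)}$. By \eqref{e:liminf}, this can hold only with $\gamma=2$. In particular, neither $\gamma=3/2$ nor a Gade singularity describes the dilute limit of graphene.
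\item The operator $H_p$ has a positive density of exact zero modes \cite{SDM,Weik}. Since $F(0+)=0$, our results show that $N_p(0)=o(p)$.
\item For rational triangles, including the equilateral one, we obtain the order $1/|\log s|$ on logarithmic average, with the weaker pointwise bounds of Theorem \ref{t:main}. We do not prove, for any $\mathcal T$, that $F(s)|\log s|$ converges.
\item The limit $p\to0$ is taken before $s\to0$. The behavior as $E\to0$ at fixed $p$ is not addressed.
\end{enumerate}
\end{remark}

\subsection{Relations to the existing literature}

\noindent\emph{Percolation Hamiltonians.} Rigorous work on $N_p$ concerns its existence, its jumps and its regularity; see \cite{CCFST,Veselic}. The closest result known to us is the bound $N_p(E)-N_p(0)\le C/|\log E|$ for integer amplitudes, which comes from L\"uck's argument \cite{Luck,Veselic}. It shows that \eqref{e:dyson} with $\gamma<2$ cannot persist down to $E=0$. Its constant does not tend to zero with $p$, however, so it gives no information on the band in \eqref{e:limit}, whose total weight is $p$. We know of no earlier rigorous result on the shape of that band. Exponentially small singular values of $\bar\partial$ with a smooth deterministic weight are counted in \cite{HSV}.

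\medskip
\noindent\emph{Vacancies and Coulomb gases.} The reduction to a matrix indexed by the vacancies, and the role of their ``colors'', are familiar in physics; see \cite{Ost10}. Cauchy's determinant has long been used to solve the two-component plasma \cite{Gaudin}, and Ciucu \cite{Ciucu} showed that holes in honeycomb dimer coverings interact like charges. Decomposing a Coulomb interaction over balls goes back to Fefferman and de la Llave \cite{FdL}. The measure on disks that we use for this appears as a logarithmic covariance in \cite{FK,CGPR}. Our lower bound uses Jensen's formula as in Mahler \cite{Mahler}. For rational triangles it also needs a replacement argument of Lindeberg type.

\medskip
\noindent\textbf{Notation.} Constants $c,C\in(0,\infty)$ depend only on $t_0,t_1,t_2$ and may change between occurrences. We write $\T$ for the unit circle, $|U|$ for area or cardinality, and $\check m(x)=(2\pi)^{-2}\int m(k)e^{ik\cdot x}dk$ for the inverse Fourier transform on $(\R/2\pi\Z)^2$ or $\R^2$. An empty determinant equals $1$.

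\medskip
\noindent\textbf{Organization of the paper.} Section \ref{s:prelim} introduces the limiting random matrices, and Section \ref{s:dilute} derives them from the lattice. Section \ref{s:coulomb} expands their spectral determinant, and Section \ref{s:free} estimates it. The Appendix contains three analytic lemmas and the proof of the Green function estimates.

\section{Preliminaries on Dirac points and Poisson--Cauchy matrices}\label{s:prelim}

\subsection{Dirac points and colors}

The block of $H$ mapping $\ell^2(B)$ to $\ell^2(A)$ is the Fourier multiplier
\[
h(k)=t_0+t_1e^{ik_1}+t_2e^{ik_2},\qquad h(-k)=\overline{h(k)} .
\]
It vanishes when its three terms close up into a copy of $\mathcal T$. This happens at exactly two points $\pm k_*$. Put $v_j=\partial_jh(k_*)$ and $v(u)=v_1u_1+v_2u_2$. We have $|\im(\bar v_1v_2)|=J>0$, and we choose the sign of $k_*$ so that $\im(\bar v_1v_2)=J$. In particular, $|h(k)|$ is comparable to the distance from $k$ to $\{\pm k_*\}$.

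The real-linear map
\[
Z:\R^2\to\C,\qquad Z(y)=J^{-1/2}(\bar v_2y_1-\bar v_1y_2),
\]
preserves area. The inverse Fourier transform of $1/\bar w$ on $\C$ is $i/(2\pi\bar\zeta)$, because $1/(\pi\bar\zeta)$ is the fundamental solution of $\partial$. The substitution $w=v(u)$ therefore gives
\begin{equation}\label{e:fund}
(1/\bar v)^{\vee}(y)=\frac1{2\pi\sqrt J\,Z(y)} .
\end{equation}

The \emph{color} of a site $x$ is $e^{ik_*\cdot x}$. Let $\Gamma\subseteq\T$ be the closure of the group of colors. If some angle of $\mathcal T$ is an irrational multiple of $\pi$, then $\Gamma=\T$. Otherwise $\Gamma$ is a finite cyclic group of order at least $3$. For graphene it consists of the cube roots of unity.

\subsection{Poisson--Cauchy matrices}

A \emph{configuration} is a finite set $X$ of triples $(z_i,q_i,\xi_i)\in\C\times\{\pm1\}\times\T$ with distinct $z_i$. We call $q_i$ the charge and $\xi_i$ the color of the point $i$. The configuration is \emph{neutral} if $\sum q_i=0$.

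\begin{definition}[Poisson--Cauchy matrix]
Let $K_X$ be the real matrix with rows indexed by the positive points of $X$, columns indexed by the negative points, and entries
\begin{equation}\label{e:K}
K_X(i,j)=2\re\frac{\xi_i\bar\xi_j}{z_i-z_j}.\qquad\text{Set}\quad
\K_X=\begin{pmatrix}0&K_X\\K_X^{T}&0\end{pmatrix}.
\end{equation}
Let $\Lambda_L=Z([0,L)^2)$, and let $\varpi$ be a probability measure on $\T$. Under $\E_\varpi$, the positive and negative points of $X$ form two independent Poisson processes of unit intensity in $\Lambda_L$, with independent colors of law $\varpi$. When $\varpi$ is the Haar measure of $\Gamma$, we define the probability measure $\nu_L$ by
\[
\nu_L(g)=\frac1{2L^2}\,\E_\varpi\tr g(\K_X).
\]
\end{definition}

The block structure of $\K_X$ makes $\nu_L$ symmetric. A \emph{box of side $r$} will mean a translate of the parallelogram $\Lambda_r$, whose area is $r^2$.

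\subsection{Comparing spectral measures}

Let $\cG$ be the set of $C^1$ functions $g:\R\to\R$ for which $\|g\|_\infty$, $\|g'\|_\infty$ and $\|g'\|_1$ are at most $1$. If $M,M'$ are real symmetric $n\times n$ matrices and $g\in\cG$, then
\begin{equation}\label{e:pert}
|\tr g(M)-\tr g(M')|\le\min\big\{\rank(M-M'),\ \sqrt n\,\|M-M'\|_{HS}\big\}.
\end{equation}
The first bound follows from interlacing and the second from the Hoffman--Wielandt inequality \cite{HJ}. For random matrices of random size $n$, the expectation of the left side, divided by $\E n$, is thus bounded by each of
\begin{equation}\label{e:pert2}
\frac{\E\rank(M-M')}{\E n}\qquad\text{and}\qquad\Big(\frac{\E\|M-M'\|_{HS}^2}{\E n}\Big)^{1/2}.
\end{equation}

\section{The dilute limit}\label{s:dilute}

In this section we work on the periodic lattice with $N\times N$ cells, and keep the names $H$ and $H_p$. The set of vacancies is $V$, so that $\E|V|=2pN^2$. Each moment of the mean eigenvalue distribution equals its infinite-volume value once $N$ is large. Hence, at continuity points of $N_p$,
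\begin{equation}\label{e:ids}
N_p(E)=\lim_{N\to\infty}\frac1{2N^2}\E\tr\mathbf 1_{[-E,E]}(H_p).
\end{equation}
Call $E>0$ \emph{admissible} if it is such a point and is not an eigenvalue of a principal submatrix of $H$ for any $N$. For each $p$, only countably many energies are excluded.

\subsection{Reduction to the Green function}

Write $n_+(M)$ for the number of positive eigenvalues of $M$.

\begin{lemma}\label{l:inertia}
Let $E$ be admissible, and let $G_V$ be the principal submatrix of $G=(H-E)^{-1}$ indexed by $V$. Then
\[
\tr\mathbf 1_{[-E,E]}(H_p)=\tr\mathbf 1_{[-E,E]}(H)-|V|+2n_+(G_V).
\]
\end{lemma}

\begin{proof}
The Schur complement of $H_p-E$ in $H-E$ is $G_V^{-1}$. By Sylvester's law of inertia, $n_+(H-E)=n_+(H_p-E)+n_+(G_V)$. The spectra of $H$ and $H_p$ are symmetric, since the lattice is bipartite. For either matrix, the number of eigenvalues in $[-E,E]$ is therefore its size minus twice the number of eigenvalues above $E$.
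\end{proof}

\subsection{Estimates on the Green function}

Fix $s>0$, $\delta\in(0,1]$ and admissible energies $E=E_p$ with $E_p/\eps_p\to s$. Fix also a smooth $\chi:\R\to[0,1]$ that equals $1$ on $(-\infty,1]$ and $0$ on $[4,\infty)$. Put
\[
\eta=\delta\sqrt p,\qquad\sigma_p=\frac{\sqrt p}{2\pi\sqrt J}.
\]
For small $p$ we have $E\le\eta/2$. The $AB$ block and the diagonal blocks of $G\,(1-\chi(H^2/\eta^2))$ then have the smooth symbols
\[
m_p=\frac{(1-\chi(|h|^2/\eta^2))\,h}{|h|^2-E^2}\qquad\text{and}\qquad d_p=\frac{(1-\chi(|h|^2/\eta^2))\,E}{|h|^2-E^2}.
\]
The next lemma is proved in Appendix \ref{a:green}.

\begin{lemma}\label{l:green}
The following statements hold as $p\to0$.
\begin{enumerate}
\item[(a)] $\check d_p(0)/\sigma_p\to s$ and $\sum_x|\check d_p(x)|^2\to0$.
\item[(b)] $\sum_{|x|>\rho/\sqrt p}|\check m_p(x)|^2\le C(\rho\delta)^{-2}$ for all $\rho>0$.
\item[(c)] There is a Lipschitz function $\kappa:\C\to\C$, independent of $s$ and $\delta$, such that, with $z=\sqrt p\,Z(x)$,
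\[
\frac{\check m_p(x)}{\sigma_p}-2\re\Big[e^{ik_*\cdot x}\Big(\frac1z-\delta\kappa(\delta z)\Big)\Big]\to0,
\]
uniformly over $x\in\Z^2$ with $|z|$ bounded away from $0$.
\end{enumerate}
\end{lemma}

\subsection{Convergence}

\begin{theorem}\label{t:conv}
The measures $\nu_L$ converge weakly to a symmetric probability measure $\nu$, and
\begin{equation}\label{e:rate}
|\nu_L(g)-\nu(g)|\le CL^{-1/8}\qquad(g\in\cG,\ L\ge1).
\end{equation}
With this $\nu$, the limit \eqref{e:limit} holds at every continuity point $s>0$ of $F$.
\end{theorem}

\begin{proof}
We let $N\to\infty$ along the factorials. For $g\in\cG$, set
\[
I_{p,N}(g)=\frac1{2pN^2}\E\tr g(\sigma_p^{-1}G_V-s).
\]
We claim that, for every $L\ge1$,
\begin{equation}\label{e:claim}
\limsup_{p\to0}\limsup_{N\to\infty}|I_{p,N}(g)-\nu_L(g)|\le CL^{-1/8}.
\end{equation}
Take $\delta=L^{-3/4}$ and $\rho=L^{7/8}$. We modify the matrix in steps and bound each error by \eqref{e:pert2}.

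\smallskip
\noindent 1. Replace $G$ by $G\,(1-\chi(H^2/\eta^2))$. For large $N$ the difference has rank at most $C\eta^2N^2$, so the error is at most $C\delta^2$. The entries are now the periodizations of the rapidly decreasing kernels $\check m_p$ and $\check d_p$. As $N\to\infty$, they converge to these kernels in $\ell^2$ of a centered period.

\smallskip
\noindent 2. Two distinct sites are both vacant with probability $p^2$, and $p/\sigma_p^2=4\pi^2J$. Erasing a family of off-diagonal entries therefore causes an error of at most $C$ times the $\ell^2$ norm of the corresponding part of the kernel. By Lemma \ref{l:green}(a), we may erase the $AA$ and $BB$ blocks, including their diagonals, with an error that vanishes as $p\to0$.

\smallskip
\noindent 3. Divide the torus into squares of $\lfloor L/\sqrt p\rfloor^2$ cells, and erase the entries that join different squares. By Lemma \ref{l:green}(b), those joining sites at distance greater than $\rho/\sqrt p$ cost $C/(\rho\delta)$. The others involve only vacancies within distance $\rho/\sqrt p$ of the boundary of a square, so by the rank bound they cost $C\rho/L$. Both errors equal $CL^{-1/8}$.

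\smallskip
\noindent 4. The remaining blocks are identically distributed. By Weyl's criterion, as $x$ runs over the first square and $p\to0$, the pairs $(\sqrt pZ(x),e^{ik_*\cdot x})$ equidistribute in $\Lambda_L\times\Gamma$. The vacancies of this square, with charge $+1$ on $A$ and $-1$ on $B$, thus converge in law to $X$, and their number is uniformly integrable. By Lemma \ref{l:green}(c), the normalized mean trace converges to $(2L^2)^{-1}\E\tr g(\K_X^\delta)$. Here $\K^\delta_X$ is defined as in \eqref{e:K}, with $1/z$ replaced by $1/z-\delta\kappa(\delta z)$.

\smallskip
\noindent 5. The off-diagonal block of $\K_X-\K_X^\delta$ has entries $2\re[\xi_i\bar\xi_j\delta\kappa(\delta(z_i-z_j))]$. Divide $\Lambda_L$ into $\lceil L^{3/4}\rceil^2$ equal boxes, and replace $z_i$ in this expression by the center of its box. The rows belonging to one box then span a space of dimension at most $2$, so the new matrix has rank at most $CL^{3/2}$. Each entry has changed by at most $C\delta^2L^{1/4}=CL^{-5/4}$. Passing from $\K_X^\delta$ to $\K_X$ therefore costs at most $CL^{-1/2}+CL^{-1/4}$. This proves \eqref{e:claim}.

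\smallskip
Since $I_{p,N}(g)$ does not depend on $L$, \eqref{e:claim} implies $|\nu_L(g)-\nu_{L'}(g)|\le CL^{-1/8}$ for all $L'\ge L$ and $g\in\cG$. Applying this to nonnegative $g$ that vanish on a large interval and equal $1/2$ near infinity gives tightness. The class $\cG$ determines measures, so $\nu_L$ converges and \eqref{e:rate} holds.

It follows that $I_{p,N}(g)\to\nu(g)$ in the iterated limit. Suppose that $\nu(\{-s\})=0$. Approximating $\mathbf 1_{(-s,\infty)}$ from above and below by multiples of functions in $\cG$, we find
\[
\frac{\E\,n_+(G_V)}{2pN^2}\to\nu((-s,\infty))=\frac{1+F(s)}2 .
\]
The fraction of eigenvalues of $H$ in $[-E_p,E_p]$ is asymptotically $O(E_p^2)=o(p)$. Lemma \ref{l:inertia} and \eqref{e:ids} now give $N_p(E_p)/p\to F(s)$. Finally, $E_p$ can be chosen on either side of $s\eps_p$, and $N_p$ is monotone.
\end{proof}

\section{Coulomb gas expansions}\label{s:coulomb}

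For $\tau\ge1$, define the spectral determinant and the \emph{free energy} by
\begin{equation}\label{e:D}
D_\tau(X)=|\det(\K_X+ie^{-\tau})|=\prod_{\lambda}(\lambda^2+e^{-2\tau})^{1/2},\qquad
f_L^\varpi(\tau)=\frac{\E_\varpi\log D_\tau(X)}{2L^2},
\end{equation}
where $\lambda$ runs over the eigenvalues of $\K_X$. For a configuration $Y$ and signs $e\in\{\pm1\}^Y$, the \emph{Coulomb energy} is
\[
\cE_Y(e)=-\sum_{i<j}e_ie_j\log|z_i-z_j| .
\]
We call $e$ neutral if $\sum e_i=0$.

\subsection{Charges and valleys}

The kernel \eqref{e:K} is a sum of two Cauchy kernels, one for each Dirac point, or ``valley''. Its determinant is not a product, but the energy of the charges $q$ still factors out.

\begin{lemma}\label{l:exp}
For every configuration $X$,
\begin{equation}\label{e:exp1}
D_\tau(X)=\sum_{Y\subseteq X\ \mathrm{neutral}}\exp\big(-\tau|X\setminus Y|\big)\,(\det K_Y)^2 .
\end{equation}
For every neutral $Y$, there are numbers $\omega_e\in\T$, independent of the colors, such that
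\begin{equation}\label{e:exp2}
\det K_Y=\sum_{e\ \mathrm{neutral}}\omega_e\exp\Big(-\frac{\cE_Y(q)+\cE_Y(e)}2\Big)\prod_{i\in Y}\xi_i^{e_i}.
\end{equation}
\end{lemma}

\begin{proof}
Expanding in principal minors gives $\det(\K_X+is)=\sum_Y(is)^{|X\setminus Y|}\det\K_Y$. The minor $\det\K_Y$ vanishes unless $Y$ is neutral, in which case it equals $i^{|Y|}(\det K_Y)^2$. All terms have the same phase $i^{|X|}$, and \eqref{e:exp1} follows.

Next, write $K_Y=M+\bar M$ with $M(i,j)=\xi_i\bar\xi_j/(z_i-z_j)$. By the Laplace expansion, $\det K_Y$ is the sum of $\pm\det M_{Y'}\,\overline{\det M_{Y\setminus Y'}}$ over the neutral subsets $Y'\subseteq Y$. Cauchy's formula gives $|\det M_{Y'}|=\exp(-\cE_{Y'}(q))$.

Set $e_i=q_i$ on $Y'$ and $e_i=-q_i$ on $Y\setminus Y'$. This is a bijection between neutral subsets and neutral sign vectors, and the colors enter the corresponding term through the factor $\prod\xi_i^{e_i}$. The number $(q_iq_j+e_ie_j)/2$ equals $q_iq_j$ if $i$ and $j$ are in the same part, and $0$ otherwise. Hence $\cE_{Y'}(q)+\cE_{Y\setminus Y'}(q)=(\cE_Y(q)+\cE_Y(e))/2$.
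\end{proof}

\subsection{The energy as an integral over disks}

Let $\mu$ be the measure $dw\,d\rho/(\pi\rho^3)$ on disks with center $w$ and radius $\rho$. For a given disk, let $n_Y$ be the number of points of $Y$ in it, and let $Q_{Y,e}$ be the sum of their signs $e_i$.

\begin{lemma}\label{l:disk}
There is an absolute constant $c_0$ such that, for all $Y$ and all neutral $e$,
\[
2\cE_Y(e)=c_0|Y|+\int_{\rho\le1}(Q_{Y,e}^2-n_Y)\,d\mu+\int_{\rho>1}Q_{Y,e}^2\,d\mu .
\]
\end{lemma}

\begin{proof}
Let $\pi a(t)$ be the area common to two unit disks whose centers are at distance $t$. Then $a(t)=1-O(t)$, and $a(t)=0$ for $t\ge2$. As $P\to\infty$, the disks of radius at most $P$ that contain $z_i$ and $z_j$ have $\mu$-measure
\[
\int_0^Pa\Big(\frac{|z_i-z_j|}\rho\Big)\frac{d\rho}\rho=\log\frac P{|z_i-z_j|}+c_0+o(1).
\]
Multiply by $e_ie_j$ and sum over $i\ne j$. Since $\sum_{i\neq j}e_ie_j=-|Y|$, we get
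\[
\int_{\rho\le P}(Q_{Y,e}^2-n_Y)\,d\mu=2\cE_Y(e)-|Y|(\log P+c_0)+o(1).
\]
It remains to use $\int_{1<\rho\le P}n_Y\,d\mu=|Y|\log P$.
\end{proof}

\section{Bounds on the free energy}\label{s:free}

\subsection{The upper bound}

\begin{theorem}\label{t:upper}
For every color law $\varpi$, every $\tau\ge1$ and every $L\ge\tau^2$,
\[
f_L^\varpi(\tau)\le-\tfrac12\log\tau+C.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{l:exp},
\[
\log D_\tau(X)\le|X|\log8-\min_{Y,e}\big\{\tau|X\setminus Y|+\cE_Y(q)+\cE_Y(e)\big\},
\]
where $Y\subseteq X$ and $e$ are neutral. Let $S(X)=\int_{\rho\le1}n_X(n_X-1)\,d\mu$, so that $\E S(X)\le CL^2$. Since $Q_{Y,e}^2-n_Y\ge-n_X(n_X-1)$, Lemma \ref{l:disk} gives
\[
\cE_Y(q)+\cE_Y(e)\ge-|c_0||X|-S(X)+\frac12\int_{1<\rho\le\tau}Q_{Y,q}^2\,d\mu .
\]

Write $Q=Q_{X,q}$ and $M_\rho=\frac12\sqrt{\tau\rho}$. From $|Q_{Y,q}|\ge\min(|Q|,M_\rho)-n_{X\setminus Y}$ we deduce
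\[
Q_{Y,q}^2\ge\min(Q^2,M_\rho^2)-2M_\rho\,n_{X\setminus Y}.
\]
The last term is paid for by the cost of discarding points, because
\[
\int_{1<\rho\le\tau}M_\rho\,n_{X\setminus Y}\,d\mu=|X\setminus Y|\int_1^\tau M_\rho\frac{d\r}{\rho}\le\tau|X\setminus Y| .
\]
We arrive at a bound that involves neither $Y$ nor the colors:
\begin{equation}\label{e:det-upper}
\log D_\tau(X)\le C|X|+S(X)-\frac12\int_{1<\rho\le\tau}\min(Q^2,M_\rho^2)\,d\mu .
\end{equation}

For a disk of radius $\rho\ge1$ inside $\Lambda_L$, we have $\E Q^2=2\pi\rho^2$ and $\E Q^4\le C\rho^4$. Therefore
\[
\E\min(Q^2,M_\rho^2)\ge\E Q^2-M_\rho^{-2}\,\E Q^4\ge2\pi\rho^2-C\rho^3/\tau .
\]
In \eqref{e:det-upper}, keep only the centers at distance greater than $\tau$ from the complement of $\Lambda_L$. They cover an area between $L^2-C\tau L$ and $L^2$. This gives $\E\log D_\tau(X)\le-L^2\log\tau+CL^2+CL\tau\log\tau$, and $\tau\log\tau\le L$.
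\end{proof}

\subsection{The lower bound for uniform colors}

\begin{theorem}\label{t:lower}
Let $\varpi_1$ be the uniform law on $\T$. If $\tau\ge1$ and $L$ is a positive integer multiple of $\tau$, then
\[
f_L^{\varpi_1}(\tau)\ge-\tfrac12\log\tau-C.
\]
\end{theorem}

\begin{proof}
Divide $\Lambda_L$ into boxes of side $\tau$. In each box, discard uniformly chosen points of the majority charge until the box is neutral. Let $Y$ be what remains. The net charge of a box has variance $2\tau^2$, so $\tau\,\E|X\setminus Y|\le\sqrt2L^2$.

We keep only the term $Y$ in \eqref{e:exp1}. For uniform $\xi$, Jensen's formula gives $\E\log|a\xi+b\bar\xi|=\log\max(|a|,|b|)$. Apply this to \eqref{e:exp2}, one color at a time. It shows that the average of $\log|\det K_Y|$ over the colors is at least the logarithm of the modulus of each coefficient. Thus
\begin{equation}\label{e:mahler}
\E_{\varpi_1}\log D_\tau(X)\ge-\sqrt2L^2-\E\,\cE_Y(q)-\E\min_{e\ \mathrm{neutral}}\cE_Y(e).
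\end{equation}

Given the numbers of points of each charge in each box, the points of $Y$ are independent and uniform in their boxes. The mean interaction between two different boxes vanishes, since both are neutral. In a box with $k$ points of each charge, $\sum_{i<j}q_iq_j=-k$. Its mean energy is therefore $k(\log\tau+c_1)$, where $c_1$ is the mean logarithmic distance between two uniform points of $\Lambda_1$. As $\E k\le\tau^2$, we obtain
\[
\E\,\cE_Y(q)\le L^2(\log\tau+|c_1|).
\]

To bound the last term of \eqref{e:mahler}, cut $\Lambda_L$ into $\lceil L\rceil$ equal strips and traverse them back and forth. This gives a path through $Y$ of length at most $C(L^2+|Y|)$. Split $Y$ into consecutive pairs along the path, and give the pairs the signs $(+,-)$ or $(-,+)$ by independent fair coins. The resulting $e$ is neutral, and the average of $\cE_Y(e)$ over the coins is
\[
\sum_{\text{pairs }\{i,j\}}\log|z_i-z_j|\le\sum_{\text{pairs }\{i,j\}}|z_i-z_j|\le C(L^2+|Y|).
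\]
Hence $\E\min_e\cE_Y(e)\le CL^2$.
\end{proof}

\subsection{Finitely many colors}

When $\Gamma$ is finite, Jensen's formula is unavailable, and the terms of \eqref{e:exp2} could cancel. We use the randomness of the positions to limit this cancellation.

\begin{theorem}\label{t:finite}
Suppose that $\Gamma$ is finite, and let $\varpi_0$ be its uniform law. For all sufficiently large $\tau$ and all $L\in[e^{8\tau},2e^{8\tau}]$,
\[
f_L^{\varpi_0}(\tau)\ge f_L^{\varpi_1}(\tau)-C\log\tau .
\]
\end{theorem}

\begin{proof}
Write $\Lambda=\Lambda_L$, $s=e^{-\tau}$, and $\varpi_t=(1-t)\varpi_0+t\varpi_1$ for $t\in[0,1]$.

\smallskip
\noindent 1. \emph{Adding one point.} Given $X$, let $K=K_X$ and $P=(K^TK+s^2)^{-1/2}$. Define the vector-valued rational function
\[
a(z)=2P\Big(\frac{\bar\xi_j}{z-z_j}\Big)_{j:\,q_j=-1}.
\]
A new point $(z,+1,\xi)$ adds to $K$ a row $k^T$ with $Pk=\re(\xi a(z))$. The block of $(\K_X+is)^{-1}$ indexed by the negative points is $-isP^2$. The Schur complement formula therefore gives
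\begin{equation}\label{e:cavity}
D_\tau\big(X\cup\{(z,+1,\xi)\}\big)=s\,\big(1+\|\re(\xi a(z))\|^2\big)\,D_\tau(X).
\end{equation}
Moreover, $KP^2K^T\le I$. Looking at the diagonal, we see that every positive point of $X$ satisfies
\begin{equation}\label{e:constraint}
\|\re(\xi_ia(z_i))\|\le1 .
\end{equation}

\smallskip
\noindent 2. \emph{Interpolation.} By \eqref{e:D} and \eqref{e:det-upper}, we have $-\tau|X|\le\log D_\tau(X)\le C|X|+S(X)$. Given $|X|=n$, the mean of $\log D_\tau(X)$ is a polynomial in $t$, and these bounds allow us to differentiate the Poisson series term by term:
\[
\frac d{dt}\E_{\varpi_t}\log D_\tau(X)=\sum_{q=\pm1}\int_\Lambda dz\int(\varpi_1-\varpi_0)(d\xi)\ \E_{\varpi_t}\log D_\tau\big(X\cup\{(z,q,\xi)\}\big).
\]
The map $(z,q,\xi)\mapsto(z,-q,\bar\xi)$ preserves the law of $X$ and changes the sign of $\K_X$, so the two values of $q$ contribute equally. For fixed $\xi\in\Gamma$, define
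\[
\cL(z)=\log\frac{1+\|a(z)\|^2}{1+\|\re(\xi a(z))\|^2}.
\]
We have $\|\re(\xi'a)\|\le\|a\|$ for all $\xi'\in\T$. In view of \eqref{e:cavity}, it therefore suffices to prove, uniformly in $t$ and $\xi\in\Gamma$, that
\begin{equation}\label{e:goal}
\E_{\varpi_t}\int_\Lambda\cL(z)\,dz\le CL^2\log\tau .
\end{equation}

Very large values of $\cL$ are negligible. For $z\in\Lambda$, the bound $\|a(z)\|\le2e^\tau\sum_j|z-z_j|^{-1}$ gives $\E\|a(z)\|\le Ce^{\tau}L\le Ce^{9\tau}$. Also $\cL\le2\log(1+\|a\|)\le18\tau+2e^{-9\tau}\|a\|$. Thus $\E(\cL(z)-18\tau)_+\le C$, and we may replace $\cL$ by $\min(\cL,18\tau)$ in \eqref{e:goal}.

\smallskip
\noindent 3. \emph{A scalar rational function.} If $X$ has no negative point, then $\cL=0$. Otherwise set
\[
R(z)=-\xi^2\sum_ja_j(z)^2-4,\qquad\varphi=R'/R,\qquad\theta=\arg R\in(-\pi,\pi].
\]
The function $R$ has a double pole at each negative point and no other pole, and $R(\infty)=-4$. Hence $\varphi$ has degree at most $3|X|$. If $\xi a(z)=\alpha+i\beta$ with real vectors $\alpha$ and $\beta$, then
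\[
R(z)=\|\beta\|^2-\|\alpha\|^2-4-2i\,\alpha\cdot\beta,\qquad\|\beta\|^2=(e^{\cL}-1)(1+\|\alpha\|^2).
\]
It follows that $\re R\ge(e^\cL-5)(1+\|\alpha\|^2)$ and $|\im R|\le2e^{\cL/2}(1+\|\alpha\|^2)$. So $\cL\ge6$ implies $|\theta|\le4e^{-\cL/2}\le\frac12$, and in all cases
\[
\cL\le6+2\log(1/|\theta|)\,\mathbf 1_{\{|\theta|\le1/2\}}.
\]

Let $W=|\theta|^{-1/2}|\varphi|^2/(1+|\varphi|^2)$. Almost everywhere,
\[
2\log\frac1{|\theta|}=4\log\frac{\min(1,|\varphi|^2)}{|\theta|^{1/2}}+8\log^+\frac1{|\varphi|}\le8W+8\log^+\frac1{|\varphi|}.
\]
Let $u$ be the smooth function given by Lemma \ref{l:u} with $T=3\tau$. Then
\[
\min(\cL,18\tau)\le14+8W+8u .
\]
Lemma \ref{l:arg} gives $\int_\Lambda W\le C(L^2+|X|)$. It remains to show that $\E\int_\Lambda u\le CL^2\log\tau$.

\smallskip
\noindent 4. \emph{Points of other colors force $u$ to vanish.} Call a positive point $i$ \emph{transverse} if $\zeta=(\xi/\xi_i)^2$ has real part at most $-\frac12$. At such a point, write $\xi_ia(z_i)=\alpha'+i\beta'$. By \eqref{e:constraint}, $\|\alpha'\|\le1$, so
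\begin{align*}
\re R(z_i)&=\re\big[\zeta\,(\|\beta'\|^2-\|\alpha'\|^2-2i\,\alpha'\cdot\beta')\big]-4\\
&\le-\tfrac12\|\beta'\|^2+1+2\|\beta'\|-4\le-1 .
\end{align*}
Suppose also that the closed unit disk $B_i$ centered at $z_i$ contains no negative point. Then $\re R$ is harmonic in $B_i$, so it is negative somewhere on each circle in $B_i$ centered at $z_i$. By Lemma \ref{l:u}(i), $u$ has a zero on each of these circles. Integrating along the circles gives
\begin{equation}\label{e:unit}
\int_{B_i}u\le2\pi\int_{B_i}|\nabla u| .
\end{equation}

\smallskip
\noindent 5. \emph{A Poincar\'e inequality.} Fix $b$ such that a box of side $b$ contains the concentric closed disk of radius $2$. Divide $\Lambda$ into equal boxes of side $r\in[r_0,2r_0]$, where $r_0=C_1\sqrt{\log\tau}$ and $C_1$ is a large constant. Divide each of these into equal small boxes with side in $[b,2b]$.

A small box is \emph{good} if there is a transverse point within distance $1$ of its center and no negative point within distance $2$. The squares of the elements of $\Gamma$ form a cyclic group of order at least $2$, and such a group has an element with real part at most $-\frac12$. Under both $\varpi_0$ and $\varpi_1$, a positive point is thus transverse with probability bounded below. Hence the small boxes are good independently, with probability at least some $c_2>0$, uniformly in $t$ and $\xi$.

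A box of side $r$ is \emph{bad} if less than a fraction $c_2/2$ of its small boxes are good. By Hoeffding's inequality this has probability at most $e^{-cr^2}$, which is at most $1/\tau$ when $C_1$ is large. The union $\mathcal B$ of the bad boxes therefore satisfies $\E|\mathcal B|\le L^2/\tau$.

Let $O$ be a box of side $r$ that is not bad. It contains a union $U$ of disjoint disks satisfying \eqref{e:unit}, with $|U|\ge c|O|$. Let $\bar u$ be the mean of $u$ over $O$. The $L^1$ Poincar\'e inequality gives $\int_O|u-\bar u|\le Cr\int_O|\nabla u|$, and so
\[
c\int_Ou\le|U|\,\bar u\le\int_Uu+\int_O|u-\bar u|\le Cr\int_O|\nabla u| .
\]
Summing over the boxes, and using $u\le4\tau$ on the bad ones, we obtain
\begin{equation}\label{e:poincare}
\int_\Lambda u\le C_2r\int_\Lambda|\nabla u|+4\tau|\mathcal B| .
\end{equation}

\smallskip
\noindent 6. \emph{Conclusion.} Apply Lemma \ref{l:interp} with $r'=2C_2C_3r$, and let $\Lambda'$ be the $r'$-neighborhood of $\Lambda$. Together with \eqref{e:poincare} and Lemma \ref{l:u}(iii), it gives
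\[
\int_\Lambda u\le\frac12\int_{\Lambda'}u+Cr^2(L^2+|X|)+4\tau|\mathcal B| .
\]
The integral of $u$ over $\Lambda'\setminus\Lambda$ is at most $C\tau rL\le CL^2$. We move $\frac12\int_\Lambda u$ to the left side and take expectations. This yields $\E\int_\Lambda u\le Cr^2L^2\le CL^2\log\tau$, which proves \eqref{e:goal}.
\end{proof}

\subsection{Proofs of \eqref{e:main} and \eqref{e:generic}}\label{ss:end}

Since $0\le F\le1$, we may assume that $\tau$ is large. Let $\varpi$ be the Haar measure of $\Gamma$, and choose a multiple $L$ of $\tau$ in $[e^{8\tau},2e^{8\tau}]$. The function
\[
g_\tau(\lambda)=\frac12\log\frac{\lambda^2+e^{-2}}{\lambda^2+e^{-2\tau}}
\]
satisfies $e^{-\tau}g_\tau\in\cG$. By \eqref{e:rate} and \eqref{e:D},
\[
\nu(g_\tau)=\nu_L(g_\tau)+O(1)=f_L^\varpi(1)-f_L^\varpi(\tau)+O(1).
\]
Here $-1\le f_L^\varpi(1)\le C$, by \eqref{e:D} and Theorem \ref{t:upper}. Moreover, $g_\tau(\lambda)$ differs by at most $\frac12\log2$ from
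\[
\log\frac{\max(|\lambda|,e^{-1})}{\max(|\lambda|,e^{-\tau})}=\int_1^\tau\mathbf 1_{\{|\lambda|\le e^{-t}\}}\,dt .
\]
Integrating against $\nu$, we conclude that
\[
\int_1^\tau F(e^{-t})\,dt=-f_L^\varpi(\tau)+O(1).
\]
By Theorem \ref{t:upper}, the right side is at least $\frac12\log\tau-C$. If $\Gamma=\T$, Theorem \ref{t:lower} shows that it is at most $\frac12\log\tau+C$. If $\Gamma$ is finite, Theorems \ref{t:lower} and \ref{t:finite} show that it is at most $C\log\tau$. \qed

\appendix
\section{Appendix}

\subsection{Two lemmas on rational functions}

In this subsection $R$ is a nonconstant rational function, $\theta=\arg R\in(-\pi,\pi]$, and $\varphi=R'/R$ has degree $d$. Away from the zeros and poles of $R$, the angle $\theta$ is harmonic modulo $2\pi$, and $|\nabla\theta|=|\varphi|$. Since $\varphi$ takes almost every value $d$ times, every measurable $b\ge0$ satisfies
\begin{equation}\label{e:area}
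\int_\C b(\varphi(z))\,|\varphi'(z)|^2\,dz=d\int_\C b(w)\,dw .
\end{equation}

\begin{lemma}\label{l:arg}
For $L\ge1$,
\[
\int_{\Lambda_L}|\theta|^{-1/2}\frac{|\varphi|^2}{1+|\varphi|^2}\,dz\le C(L^2+d).
\]
\end{lemma}

\begin{proof}
By monotone convergence, it suffices to prove the bound with $|\theta|^{-1/2}$ replaced by $\omega(\theta)$, where $\omega$ is smooth and $2\pi$-periodic, and $0\le\omega(\theta)\le|\theta|^{-1/2}$ on $(-\pi,\pi]$. Write $\omega=\omega_0+\Omega'$, with $\omega_0$ constant and $\Omega$ periodic. Both $\omega_0$ and $\Omega$ can be taken bounded by an absolute constant. The term $\omega_0$ contributes at most $CL^2$.

The other term is $\int_{\Lambda_L}\nabla[\Omega(\theta)]\cdot\mathbf V$, where $\mathbf V=\nabla\theta/(1+|\varphi|^2)$. We have $|\mathbf V|\le\frac12$ and $|\operatorname{div}\mathbf V|\le2|\varphi'|/(1+|\varphi|^2)$. Integrate by parts. The finitely many singular points contribute nothing, since $\Omega(\theta)\mathbf V$ is bounded. By the Cauchy--Schwarz inequality and \eqref{e:area}, the result is at most
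\[
CL+CL\Big(\int_\C\frac{|\varphi'|^2}{(1+|\varphi|^2)^2}\Big)^{1/2}=CL+CL\sqrt{\pi d}\le C(L^2+d).\qedhere
\]
\end{proof}

\begin{lemma}\label{l:u}
For every $T\ge1$ there is a smooth $u:\C\to[0,T+1]$ such that:
\begin{enumerate}
\item[(i)] $u=0$ wherever $\re R<0$;
\item[(ii)] $\min(\log^+(1/|\varphi|),T)\le u+1$ wherever $|\theta|\le\frac12$;
\item[(iii)] $\int_U|\Delta u|\le C(|U|+d)$ for every Borel set $U$, with $C$ independent of $T$ and $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a smooth $\Phi$ that vanishes on $(-\infty,0]$, has slope $1$ on $[1,T]$ and is constant on $[T+1,\infty)$, with $0\le\Phi'\le1$ and $\int|\Phi''|=2$. Choose a smooth $2\pi$-periodic $\psi$ with values in $[0,1]$, equal to $1$ for $|\theta|\le\frac12$ and to $0$ for $1\le|\theta|\le\pi$. Put
\[
u=\Phi(y)\,\psi(\theta),\qquad y=\log(1/|\varphi|).
\]
Near the zeros and poles of $R$ we have $|\varphi|>1$, so $u=0$ there. Near the zeros of $\varphi$, the factor $\Phi(y)$ is constant. Hence $u$ is smooth, and (i) and (ii) are clear.

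Away from these points $y$ is harmonic, with $|\nabla y|=|\varphi'/\varphi|$. Therefore
\[
|\Delta u|\le|\Phi''(y)|\,|\varphi'/\varphi|^2+C\big(|\varphi'|+\Phi(y)|\varphi|^2\big)\mathbf 1_{\{|\varphi|\le1\}}.
\]
By \eqref{e:area}, the first term has integral $2\pi d\int|\Phi''|$ over $\C$. In the second, $\Phi(y)|\varphi|^2\le ye^{-2y}\le1$ and $|\varphi'|\le1+|\varphi'|^2$, while \eqref{e:area} gives $\int_{\{|\varphi|\le1\}}|\varphi'|^2=\pi d$. This proves (iii).
\end{proof}

\subsection{An interpolation inequality}

\begin{lemma}\label{l:interp}
There is an absolute constant $C_3$ with the following property. If $u$ is smooth on $\C$, $\Lambda$ is a box and $\Lambda'$ is its $r'$-neighborhood, then
\[
\int_\Lambda|\nabla u|\le\frac{C_3}{r'}\int_{\Lambda'}|u|+C_3r'\int_{\Lambda'}|\Delta u| .
\]
\end{lemma}

\begin{proof}
By scaling, we may take $r'=1$. Let $j$ be a smooth radial probability density supported in the unit disk, and let $g=(2\pi)^{-1}\log|\cdot|*(\delta_0-j)$. By Newton's theorem $g$ is supported in the unit disk, and $\nabla g\in L^1$. Since $\Delta g=\delta_0-j$, we have $\nabla u=\nabla j*u+\nabla g*\Delta u$. Now integrate over $\Lambda$.
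\end{proof}

\subsection{Proof of Lemma \ref{l:green}}\label{a:green}

Let $r(k)$ be the distance from $k$ to $\{\pm k_*\}$. Recall that $|h|$ is comparable to $r$ and that $E\le\eta/2$. The derivatives of the cutoff are supported where $r$ is comparable to $\eta$. Hence
\begin{equation}\label{e:symbol}
|d_p|\le CEr^{-2}\mathbf 1_{\{r\ge c\eta\}},\qquad|\nabla^jm_p|\le Cr^{-1-j}\mathbf 1_{\{r\ge c\eta\}}\quad(j=0,1,2).
\end{equation}

\smallskip
\noindent(a) Parseval's identity gives $\sum|\check d_p|^2\le CE^2/\eta^2\to0$. For small $u$ we have $|h(\pm(k_*+u))|^{-2}=|v(u)|^{-2}+O(1/|u|)$, and $v$ has Jacobian $J$. Adding the contributions of the two Dirac points, we find
\[
\check d_p(0)=E\Big(\frac{\log(1/\eta)}{\pi J}+O(1)\Big)=(1+o(1))\frac{E\log(1/p)}{2\pi J}=(s+o(1))\,\sigma_p .
\]

\smallskip
\noindent(b) By Parseval's identity and \eqref{e:symbol}, $\sum_x|x|^2|\check m_p(x)|^2\le C\int|\nabla m_p|^2\le C\eta^{-2}$. Multiplying by $p/\rho^2$ gives the claim.

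\smallskip
\noindent(c) We start from $|x|^2\check m_p(x)=-(2\pi)^{-2}\int\Delta m_p(k)\,e^{ik\cdot x}dk$. Since $m_p(-k)=\overline{m_p(k)}$, the integral is twice the real part of the integral over the points closer to $k_*$ than to $-k_*$. There we substitute $k=k_*+\sqrt p\,u$.

Because $E/\sqrt p\to0$, the function $\sqrt p\,m_p(k_*+\sqrt p\,u)$ converges locally in $C^2$ to
\[
m^\delta(u)=\frac{1-\chi(|v(u)|^2/\delta^2)}{\overline{v(u)}} .
\]
By \eqref{e:symbol}, its Laplacian is dominated on the region of integration by the integrable function $C|u|^{-3}\mathbf 1_{\{|u|\ge c\delta\}}$. With $y=\sqrt p\,x\neq0$, dominated convergence gives, uniformly in $x$,
\[
|y|^2\,p^{-1/2}\,\check m_p(x)=2\re\big[e^{ik_*\cdot x}\,|y|^2\,\check m^\delta(y)\big]+o(1).
\]

Finally, define $\kappa$ by $\kappa(Z(y))=2\pi\sqrt J\,\big(\chi(|v|^2)/\bar v\big)^\vee(y)$. It is Lipschitz, since $\chi(|v|^2)/\bar v$ is integrable and compactly supported. By \eqref{e:fund} and scaling,
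\[
2\pi\sqrt J\,\check m^\delta(y)=\frac1{Z(y)}-\delta\kappa(\delta Z(y)),
\]
and (c) follows. \qed

\begin{thebibliography}{99}

\bibitem{CGPR} F. Camia, A. Gandolfi, G. Peccati and T.R. Reddy. Brownian loops, layering fields and imaginary Gaussian multiplicative chaos. \emph{Comm. Math. Phys.}, 381:889--945, 2021.

\bibitem{CCFST} J.T. Chayes, L. Chayes, J.R. Franz, J.P. Sethna and S.A. Trugman. On the density of states for the quantum percolation problem. \emph{J. Phys. A}, 19:L1173--L1177, 1986.

\bibitem{Ciucu} M. Ciucu. A random tiling model for two dimensional electrostatics. \emph{Mem. Amer. Math. Soc.}, 178(839), 2005.

\bibitem{FdL} C. Fefferman and R. de la Llave. Relativistic stability of matter I. \emph{Rev. Mat. Iberoamericana}, 2:119--213, 1986.

\bibitem{FK} B. Freivogel and M. Kleban. A conformal field theory for eternal inflation? \emph{J. High Energy Phys.}, (12):019, 2009.

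\bibitem{Gade} R. Gade. Anderson localization for sublattice models. \emph{Nuclear Phys. B}, 398:499--515, 1993.

\bibitem{Gaudin} M. Gaudin. L'isotherme critique d'un plasma sur r\'eseau ($\beta=2$, $d=2$, $n=2$). \emph{J. Physique}, 46:1027--1042, 1985.

\bibitem{Hafner} V. H\"afner, J. Schindler, N. Weik, T. Mayer, S. Balakrishnan, R. Narayanan, S. Bera and F. Evers. Density of states in graphene with vacancies: midgap power law and frozen multifractality. \emph{Phys. Rev. Lett.}, 113:186802, 2014.

\bibitem{HSV} M. Hitrik, J. Sj\"ostrand and M. Vogel. Weyl laws for exponentially small singular values of the $\bar\partial$ operator. Preprint arXiv:2505.07292, 2025.

\bibitem{HJ} R.A. Horn and C.R. Johnson. \emph{Matrix Analysis}, second edition. Cambridge University Press, 2013.

\bibitem{Luck} W. L\"uck. Approximating $L^2$-invariants by their finite-dimensional analogues. \emph{Geom. Funct. Anal.}, 4:455--481, 1994.

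\bibitem{Mahler} K. Mahler. On some inequalities for polynomials in several variables. \emph{J. London Math. Soc.}, 37:341--344, 1962.

\bibitem{MDH} O. Motrunich, K. Damle and D.A. Huse. Particle-hole symmetric localization in two dimensions. \emph{Phys. Rev. B}, 65:064206, 2002.

\bibitem{MRF} C. Mudry, S. Ryu and A. Furusaki. Density of states for the $\pi$-flux state with bipartite real random hopping only: a weak disorder approach. \emph{Phys. Rev. B}, 67:064202, 2003.

\bibitem{Ost14} P.M. Ostrovsky, I.V. Protopopov, E.J. K\"onig, I.V. Gornyi, A.D. Mirlin and M.A. Skvortsov. Density of states in a two-dimensional chiral metal with vacancies. \emph{Phys. Rev. Lett.}, 113:186803, 2014.

\bibitem{Ost10} P.M. Ostrovsky, M. Titov, S. Bera, I.V. Gornyi and A.D. Mirlin. Diffusion and criticality in undoped graphene with resonant scatterers. \emph{Phys. Rev. Lett.}, 105:266803, 2010.

\bibitem{Pereira} V.M. Pereira, F. Guinea, J.M.B. Lopes dos Santos, N.M.R. Peres and A.H. Castro Neto. Disorder induced localized states in graphene. \emph{Phys. Rev. Lett.}, 96:036801, 2006.

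\bibitem{SDM} S. Sanyal, K. Damle and O.I. Motrunich. Vacancy-induced low-energy states in undoped graphene. \emph{Phys. Rev. Lett.}, 117:116806, 2016.

\bibitem{Veselic} I. Veseli\'c. Spectral analysis of percolation Hamiltonians. \emph{Math. Ann.}, 331:841--865, 2005.

\bibitem{Weik} N. Weik, J. Schindler, S. Bera, G.C. Solomon and F. Evers. Graphene with vacancies: supernumerary zero modes. \emph{Phys. Rev. B}, 94:064204, 2016.

\end{thebibliography}
\end{document}
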